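\documentclass[centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\db}{\overline{\partial}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Geometric quantization and analytic torsion for proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

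\begin{abstract}
Let a Lie group $G$, whose Lie algebra has an invariant inner product, act
properly and cocompactly on a K\"ahler manifold with a moment map. We prove that
quantization commutes with reduction for regularized determinants: the
$G$-invariant relative holomorphic torsion agrees with that of the symplectic
quotient. The formula is exact and holds at the first power of the prequantum
line bundle. It also holds for $L^2$ torsion, with no determinant class
hypothesis. For compact groups it follows that equivariant relative torsion is a
finite real combination of characters, with coefficients computed on the reduced
spaces, and that for the structure sheaf it is rigid.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Guillemin--Sternberg principle \cite{GS}, proved in \cite{M,TZ}, compares the
invariant part of an index with an index on the symplectic quotient. Mathai and
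Zhang \cite{MZ} extended it to proper cocompact actions. In this paper we prove
the principle for a secondary invariant, the holomorphic torsion of Ray and
Singer \cite{RS}. Unlike the index, this is a real number built from the whole
spectrum of the Laplacian.

Let $(M,\omega,J)$ be a K\"ahler manifold of complex dimension $n$. Let $G$ be a
Lie group of dimension $d$ which acts properly on $M$ by holomorphic isometries,
with $M/G$ compact. As in the case $p=1$ of \cite[Theorem 1.1]{MZ}, we assume that
$\kg$ has an $\mathrm{Ad}_G$-invariant inner product. Let $V_1,\dots,V_d$ be an
orthonormal basis of $\kg$, viewed also as vector fields on $M$. Let
$\mu:M\to\kg^*$ be an equivariant moment map, with components $\mu_i$ satisfying
$d\mu_i=\omega(V_i,\cdot)$. Set
\[
H=|\mu|^2,\qquad f=H/2,\qquad Z=\mu^{-1}(0).
\]
We assume that $0$ is a regular value of $\mu$. Then $M_G=Z/G$ is a compact
K\"ahler orbifold, which may be empty.

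Let $E$ be a $G$-equivariant holomorphic Hermitian vector bundle on $M$. It
descends to a bundle $E_G$ on $M_G$. Its Chern connection and the Lie derivative
determine Hermitian endomorphisms $\mu_i^E$ by
\begin{equation}\label{1.1}
L_{V_i}=\nabla^E_{V_i}-2\pi\ii\mu_i^E .
\end{equation}
For a symmetric form $h$, let $\tr h^-$ be the sum of the absolute values of its
negative eigenvalues. We require that
\begin{equation}\label{1.2}
4\pi\sum_i\mu_i\mu_i^E+\tr(\Hess f)^->0
\quad\text{at every critical point of $f$ outside $Z$.}
\end{equation}
If $L$ is a prequantum line bundle, then $\mu_i^L=\mu_i$. So (\ref{1.2}) holds for
$E=L^p$ with any $p\geq1$. It also holds for $L^p\otimes E'$, for any $E'$, when
$p$ is large.

A \emph{coefficient module} is a unitary representation $\tau$ of $G/G^0$ on a
finitely generated Hilbert module $\cV$ over a finite von Neumann algebra $\cA$,
commuting with $\cA$. Traces, dimensions and (Fuglede--Kadison) determinants are
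taken over $\cA$. The main examples are the finite-dimensional representations
and $\ell^2(G/G^0)$. Two coefficient modules, possibly over different algebras,
are \emph{locally equivalent} if their characters $\chi_\tau(g)=\Tr\tau(g)$ agree
on every isotropy group $G_x$. When all $G_x$ lie in $G^0$, this only says that
their dimensions are equal.

Let $\square^\tau_M$ be the Dolbeault Laplacian on
$(\Omega^{0,*}(M,E)\otimes\cV)^G$. Let $\square^\tau_{M_G}$ be the one on $M_G$
with coefficients in $E_G$ and the flat bundle $Z\times_G\cV$. With $N$ the degree
operator, put
\[
\theta^\tau_M(t)=\Tr_s\big[Ne^{-t\square^\tau_M}\big],\qquad
\theta^\tau_{M_G}(t)=\Tr_s\big[Ne^{-t\square^\tau_{M_G}}\big].
\]
Restricting a harmonic form to $Z$, and there to horizontal vectors, gives a map
$r^\tau_q$ between the reduced cohomologies in degree $q$. Given $\tau_1$ and
$\tau_2$, the superscript ``$\rel$'' denotes the value for $\tau_1$ minus the value
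for $\tau_2$.

Our main result is the following.

\begin{thm}\label{t1.1}
Assume (\ref{1.2}).

{\rm(i)} For every coefficient module $\tau$, the maps $r^\tau_q$ are isomorphisms.
The spectral density functions of the two complexes are equivalent near $0$, up to
dilation.

{\rm(ii)} If $\tau_1$ and $\tau_2$ are locally equivalent, then
\begin{equation}\label{1.3}
\int_0^\infty\big(\theta_M^{\rel}(t)-\theta_{M_G}^{\rel}(t)\big)\frac{dt}{t}
=-\sum_q(-1)^q\big(\log\det r_q^*r_q\big)^{\rel},
\end{equation}
and the integral converges absolutely.
\end{thm}

Suppose that $\tau_1,\tau_2$ are finite-dimensional. On either $M$ or $M_G$, the
function
\[
\zeta(z)=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}
\big(\theta^{\rel}(t)-\theta^{\rel}(\infty)\big)\,dt
\]
extends to an entire function. We call $\cT=\zeta'(0)$ the \emph{relative torsion}.
Let $\lambda(\tau)=\bigotimes_q(\det H^q)^{(-1)^q}$ be the determinant of the
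cohomology. The \emph{relative Quillen metric} on
$\lambda(\tau_1)\otimes\lambda(\tau_2)^{-1}$ is
$\|\cdot\|^2=e^{-\cT}|\cdot|^2_{L^2}$. In these terms (\ref{1.3}) reads as follows.

\begin{cor}\label{t1.2}
Restriction is an isometry from the $G$-invariant relative Quillen metric of
$(M,E)$ to the relative Quillen metric of $(M_G,E_G)$. If the cohomology vanishes,
the two relative torsions are equal. If $Z$ is empty, the invariant relative
torsion is zero.
\end{cor}

\begin{rem}\label{t1.3}
For compact $G$ and finite-dimensional coefficients, the isomorphism in (i) is due
to Guillemin--Sternberg \cite{GS} in degree $0$, and to Teleman \cite{Te},
Braverman \cite{Br} and Zhang \cite{Z} in all degrees. Ma and Zhang \cite{MaZ}
compare the $L^2$ metrics on the two sides asymptotically, for $L^p$ with
$p\to\infty$. The new statement here is (ii).

Comparing two flat bundles in order to cancel local terms is the original idea of
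\cite{RS}. Carey, Farber and Mathai \cite{CFM} extended it to von Neumann
coefficients. The determinant metric is due to Quillen \cite{Q} and
Bismut--Gillet--Soul\'e \cite{BGS}. That a difference of two torsions can make
sense without a determinant class hypothesis is known from \cite{BFK}.
\end{rem}

Now let a compact connected group $K$ act on a compact connected K\"ahler manifold
$X$, with moment map $\mu$. Let $F_1,F_2$ be unitary flat bundles of the same rank.
The action lifts canonically to them (see \S\ref{s5}). Inserting $k\in K$ in the
traces defines the equivariant relative torsion $\cT(k)$ of $E\otimes F_1$ and
$E\otimes F_2$. Its Fourier expansion is
\begin{equation}\label{1.4}
\cT(k)=\sum_\nu t_\nu\,\chi_\nu(k).
\end{equation}
Here $\chi_\nu$ is the character of the irreducible representation $W_\nu$ attached
to the coadjoint orbit $\cO_\nu$, and $t_\nu$ is the relative torsion of the
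multiplicity complexes $\Hom_K(W_\nu,\Omega^{0,*}(X,E\otimes F_j))$.

\begin{thm}\label{t1.4}
{\rm(i)} Let $E=L$ be prequantum. Then $t_\nu=0$ unless $\cO_\nu\subset\mu(X)$, so
the sum (\ref{1.4}) is finite. If $\cO_\nu$ consists of regular values, the
relative Quillen metric of the multiplicity complexes is that of
$\mu^{-1}(\cO_\nu)/K$ with its prequantum bundle.

{\rm(ii)} Let $E$ be the trivial line bundle. Then $\cT(k)$ is independent of $k$.
For every orbit $\cO\subset\mu(X)$ of regular values, the relative Quillen metric
of $X$ is that of $\mu^{-1}(\cO)/K$.
\end{thm}

Part (i) is the analogue for determinants of the multiplicity formula. Singular
values are treated in Proposition \ref{t5.3}.

\begin{rem}\label{t1.5}
We do not obtain a closed formula for the torsion of a single coefficient module.
Proposition \ref{t4.1} expresses the difference between $M$ and $M_G$ exactly in
terms of heat kernels at an arbitrarily small time. This term cancels in
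(\ref{1.3}), but we do not evaluate it. We also do not remove the invariant inner
product on $\kg$, so nothing is added here on the index conjecture of \cite{HL}
for general groups.
\end{rem}

We use the deformation of Tian and Zhang \cite{TZ}, which is the one used in
\cite{MZ}, and a localization in the spirit of Bismut--Lebeau \cite{BL}. The key
step is to integrate against a Mathai--Quillen form \cite{MQ}. This gives an exact
chain map to the Dolbeault complex of $M_G$. It splits the deformed complex, almost
isometrically, into the reduced complex and an acyclic complex with a large
spectral gap.

In \S\ref{s2} we set up the invariant torsion and its variation. In \S\ref{s3} we
construct the splitting. Theorem \ref{t1.1} is proved in \S\ref{s4}, and
\S\ref{s5} contains the applications, including Theorem \ref{t1.4}.

\section{The invariant torsion for proper cocompact actions}\label{s2}

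The inner product on $\kg$ defines a Haar measure $dg$, which is bi-invariant. As
in \cite[\S2]{MZ}, choose $c\in C_c^\infty(M)$ with $c\geq0$ and
$\int_Gc(g^{-1}x)^2dg=1$. For $s\in(\Omega^{0,*}(M,E)\otimes\cV)^G$, put
\[
\|s\|^2=\int_Mc^2|s|^2\,dv_M .
\]
This norm does not depend on $c$, and it dominates the $L^2$ norm of $s$ on any
compact set. Since $G$ is unimodular, $\int_Mc^2\operatorname{div}Y\,dv_M=0$ for
every invariant vector field $Y$. Hence formal adjoints are the usual ones. On
$M_G$, integration means $\int_Zc^2(\cdot)\,dg\,dv_{M_G}$, and local statements
are read in orbifold charts.

For $T\geq0$, set
\begin{equation}\label{2.1}
\db_T=e^{-Tf}\,\db\,e^{Tf},\qquad D_T=\db_T+\db_T^*,\qquad \square_T=D_T^2 .
\end{equation}
Up to a factor $\sqrt2$, $D_T$ is the deformed operator of \cite{TZ,MZ}. It differs
from $D_0$ by $T$ times a bounded endomorphism. Its wave equation has propagation
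speed at most $1$ for all $T$, and preserves smooth invariant sections. Thus $D_T$
is essentially self-adjoint on them. We write $\mathcal C_T$ for the resulting
Hilbert complex, $P_T$ for the projection onto $\Ker\square_T$, and
$\theta_T(t)=\Tr_s[Ne^{-t\square_T}]$.

Let $n_T(\lambda)$ be the dimension of the spectral subspace of $\square_T$ for
$[0,\lambda]$. The map $s\mapsto cs$ is an isometry into sections with a fixed
compact support, and $\|\nabla(cs)\|_{L^2}\leq C(\|D_0s\|+\|s\|)$. Comparison with a
Dirichlet Laplacian gives
\begin{equation}\label{2.2}
n_T(\lambda)\leq C(1+\lambda)^n
\end{equation}
for $T$ in any bounded interval. We shall see in \S\ref{s4} that $C$ can be chosen
independent of $T$.

For a Hilbert complex with differential $\delta$, let $h^q$ be the dimension of its
reduced cohomology in degree $q$. Its spectral density function $F^q(\lambda)$ is
the dimension of the spectral subspace of $\delta^*\delta$ for $(0,\lambda]$ in
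degree $q$. The Hodge decomposition gives
\begin{equation}\label{2.3}
\theta(t)=\sum_q(-1)^qq\,h^q-\sum_q(-1)^q\,t\int_0^\infty e^{-t\lambda}F^q(\lambda)\,d\lambda .
\end{equation}
So for two complexes with the same $h^q$ and any $\varepsilon>0$,
\begin{equation}\label{2.4}
\int_\varepsilon^\infty|\widetilde\theta-\theta|\,\frac{dt}t\leq
\sum_q\int_0^\infty|\widetilde F^q-F^q|\,e^{-\varepsilon\lambda}\frac{d\lambda}\lambda .
\end{equation}

The first part of the next lemma is the usual min-max comparison (cf.\ \cite{GrS}).

\begin{lemma}\label{t2.1}
Let $\Phi$ be an isomorphism of Hilbert complexes with
$\kappa^{-1/2}\leq\Phi^*\Phi\leq\kappa^{1/2}$. Then, in each degree,
\begin{equation}\label{2.5}
F(\lambda/\kappa)\leq\widetilde F(\lambda)\leq F(\kappa\lambda).
\end{equation}
If (\ref{2.5}) holds for $0<\lambda<\Lambda\leq\infty$, then
\begin{equation}\label{2.6}
\int_0^\Lambda|\widetilde F-F|\,e^{-\varepsilon\lambda}\frac{d\lambda}\lambda
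\leq2\log\kappa\int_0^\infty e^{-\varepsilon\lambda/\kappa}\,dF(\lambda).
\end{equation}
\end{lemma}

{\it Proof.} The map $\Phi$ induces an isomorphism of the quotients by
$\Ker\delta$. It changes the ratio $\|\delta u\|^2/\operatorname{dist}(u,\Ker\delta)^2$
by a factor at most $\kappa$. The min-max principle gives (\ref{2.5}). Next,
$|\widetilde F-F|(\lambda)$ is at most the $dF$-measure of
$(\lambda/\kappa,\kappa\lambda]$. Exchanging the two integrations gives
(\ref{2.6}). \ Q.E.D.

\medskip
We now show that local terms cancel. The splitting of the heat operator used here
is that of \cite{CGT}.

\begin{lemma}\label{t2.2}
Let $\tau_1,\tau_2$ be locally equivalent, and let $Q$ be a smooth invariant
endomorphism of $\Lambda^{0,*}T^*M\otimes E$. Suppose that (\ref{2.2}) holds for
both modules, uniformly for $T$ in some set. Then there are $C,b>0$ such that,
uniformly for $T$ in that set,
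\[
\big|\Tr[Qe^{-t\square_T}]^{\rel}\big|\leq Ce^{-b/t}\qquad(0<t\leq1).
\]
\end{lemma}

{\it Proof.} There is $\varepsilon_0>0$ such that
$\chi_{\tau_1}(g)=\chi_{\tau_2}(g)$ whenever $g$ moves some point by at most
$\varepsilon_0$. Otherwise, by cocompactness and properness, we find $x_j\to x$ and
$g_j\to g\in G_x$ with $\chi_{\tau_1}(g_j)\neq\chi_{\tau_2}(g_j)$. But
$g_j\in gG^0$ for large $j$, which is a contradiction.

Let $\varphi$ be an even function with Fourier transform in
$C_c^\infty(-\varepsilon_0,\varepsilon_0)$. On $M$, the operator $\varphi(D_T)$ has
a smooth invariant kernel $k(x,y)$, which vanishes if $x$ and $y$ are more than
$\varepsilon_0$ apart. By uniqueness for the wave equation, the same kernel gives
$\varphi(D_T)$ on $\mathcal C_T$.

Under $s\mapsto cs$, the operator $Q\varphi(D_T)$ on $\mathcal C_T$ is the
restriction of the operator with the smooth, compactly supported kernel
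\[
c(x)\,Q(x)\int_Gk(x,gy)\,g\otimes\tau(g)\,dg\ c(y).
\]
The range of the latter operator lies in $c\,\mathcal C_T$. Therefore
\begin{equation}\label{2.7}
\Tr[Q\varphi(D_T)]=\int_Mc(x)^2\int_G\tr\big[Q(x)k(x,gx)g\big]\chi_\tau(g)\,dg\,dv_M(x).
\end{equation}
This is the same for $\tau_1$ and $\tau_2$.

Cutting off the Fourier transform of $e^{-tu^2}$, we write
$e^{-tu^2}=\varphi_t(u)+\psi_t(u)$, with $\varphi_t$ as above and
$|\psi_t(u)|\leq Ce^{-b/t}(1+u^2)^{-n-1}$. By (\ref{2.2}), the trace norm of
$\psi_t(D_T)$ is $O(e^{-b/t})$. \ Q.E.D.

\medskip
Multiplication by $e^{-Tf}$ identifies the complexes $\mathcal C_0$ and
$\mathcal C_T$. It transports the inner product on the reduced cohomology of
$\mathcal C_T$ to an inner product $\langle A_T^q\cdot,\cdot\rangle$ on that of
$\mathcal C_0$. Put
\[
\ell(T)=\sum_q(-1)^q\log\det A_T^q .
\]
The following is the standard variation formula (cf.\ \cite{RS,BGS,CFM}), in a form
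that needs no determinant class hypothesis.

\begin{prop}\label{t2.3}
For $\varepsilon>0$ and $T\geq0$, with absolute convergence on the left,
\begin{equation}\label{2.8}
\int_\varepsilon^\infty(\theta_T-\theta_0)\frac{dt}t
=\int_0^T\Tr_s[He^{-\varepsilon\square_u}]\,du+\ell(T).
\end{equation}
\end{prop}

{\it Proof.} Absolute convergence follows from (\ref{2.4}) and Lemma \ref{t2.1}.
Put $D'=[N,D_T]=\db_T-\db_T^*$. Then $D'^2=-\square_T$ and
$\partial_TD_T=\frac12[D',H]$. By Duhamel's formula and the vanishing of $\Tr_s$ on
supercommutators,
\[
\partial_T\theta_T=-t\Tr_s\big[D'(\partial_TD_T)e^{-t\square_T}\big]
=t\Tr_s\big[H\square_Te^{-t\square_T}\big]
=-t\,\partial_t\Tr_s\big[He^{-t\square_T}\big].
\]
Divide by $t$, integrate over $\varepsilon\leq t\leq t_1$ and over $[0,T]$, and let
$t_1\to\infty$. By dominated convergence we obtain (\ref{2.8}), with
$-\int_0^T\Tr_s[HP_u]\,du$ in place of $\ell(T)$.

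To identify this term, work in $\mathcal C_0$ with the inner products
$\langle e^{-TH}\cdot,\cdot\rangle$. Let $p$ be the orthogonal projection of
$\mathcal C_0$ onto the closure of the image of $\db$. The harmonic representative
of the class of a closed form $s$ is
\[
s_T=s-(p\,e^{-TH}p)^{-1}p\,e^{-TH}s .
\]
It is smooth in $T$, and its derivative is orthogonal to the harmonic forms. So the
derivative of the inner product of two classes is
$-\langle e^{-TH}Hs_T,s'_T\rangle$. Thus $A_T^{-1}\partial_TA_T$ is conjugate to
$-P_THP_T$, and $\ell'(T)=-\Tr_s[HP_T]$. \ Q.E.D.

\section{A splitting of the deformed complex}\label{s3}

In this section $T$ is large. The letters $C,b$ denote positive constants
independent of $T$ and $\tau$.

We begin with the Bochner formula of \cite[\S1]{TZ}, whose K\"ahler case is short.
Let $w_j$ be a local unitary frame of $T^{1,0}M$. For a real function $\phi$, put
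\[
Q_\phi=\sum_{j,k}\Hess\phi(w_j,\overline w_k)\;\overline w^k\wedge\iota_{\overline w_j}.
\]
Let $a_i$ be the adjoint of $\db\mu_i\wedge$. Then
$Q_f=\sum_ia_i^*a_i+\sum_i\mu_iQ_{\mu_i}$.

\begin{lemma}\label{t3.1}
For every smooth invariant $s$,
\begin{equation}\label{3.1}
\|D_Ts\|^2=\int_Mc^2\Big(\tfrac12|\nabla s|^2+T\langle As,s\rangle
+\tfrac12T^2|df|^2|s|^2\Big)dv_M+O(\|s\|^2),
\end{equation}
where the error term is independent of $T$, and
\begin{equation}\label{3.2}
A=2\pi\sum_i\mu_i\mu_i^E+\sum_ia_i^*a_i+Q_f-\tfrac12\tr\Hess f .
\end{equation}
Moreover, $\|D_0s\|^2\leq\|D_Ts\|^2+CT\|s\|^2$.
\end{lemma}

{\it Proof.} Let $\xi=(\grad f)^{0,1}$, so that
$D_T=D_0+T(\db f\wedge+\iota_\xi)$. The anticommutator of $\db$ and $\iota_\xi$ is
$\nabla_\xi+Q_f$. The adjoint of $\nabla_\xi$ is
$-\nabla_{\overline\xi}-\frac12\tr\Hess f$. Hence
\[
\square_T=\square_0+T\big(\nabla_{\xi-\overline\xi}+2Q_f-\tfrac12\tr\Hess f\big)
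+\tfrac12T^2|df|^2 .
\]
Since $\grad\mu_i=JV_i$, we have $\xi-\overline\xi=-\ii\sum_i\mu_iV_i$. On
$E$-valued $(0,*)$-forms, (\ref{1.1}) becomes
\[
L_{V_i}=\nabla_{V_i}+\ii Q_{\mu_i}-2\pi\ii\mu_i^E .
\]
So on invariant forms
$\nabla_{\xi-\overline\xi}=\sum_i\mu_i(2\pi\mu_i^E-Q_{\mu_i})$, and the coefficient
of $T$ is $A$. It is bounded, by cocompactness. Finally,
$2\square_0-\nabla^*\nabla$ is a bounded endomorphism. \ Q.E.D.

\medskip
The next estimate is a version of \cite[Theorem 2.1]{TZ} and
\cite[Proposition 3.1]{MZ}. It is the only place where (\ref{1.2}) is used.

\begin{lemma}\label{t3.2}
Let $W$ be an invariant open neighborhood of $Z$. For large $T$, every smooth
invariant $s$ vanishing on $W$ satisfies $\|D_Ts\|^2\geq bT\|s\|^2$.
\end{lemma}

{\it Proof.} For a compactly supported section $\sigma$, let $q_T(\sigma)$ be the
integral in (\ref{3.1}) without the factor $c^2$. We claim that each $x\notin Z$
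has a neighborhood on which $q_T(\sigma)\geq bT\|\sigma\|_{L^2}^2$ for large $T$.
This is clear if $df(x)\neq0$.

Suppose that $df(x)=0$, and let $h=\Hess_xf$. Choose near $x$ a smooth field $S$ of
orthogonal endomorphisms of $TM$ with $S(x)h=|h|$. Then
\[
\tfrac12|\nabla\sigma|^2+\tfrac12T^2|df|^2|\sigma|^2
\geq-\tfrac12T\,\big\langle\grad|\sigma|^2,\,S\grad f\big\rangle .
\]
After integration by parts,
\[
q_T(\sigma)\geq T\int\big\langle\big(A+\tfrac12\operatorname{div}(S\grad f)\big)\sigma,\sigma\big\rangle\,dv_M .
\]
At $x$ the divergence equals $\tr|h|$. Diagonalizing the Hermitian form
$h(w_j,\overline w_k)$ shows that each eigenvalue of $Q_f(x)$ is half the trace of
$h$ on a subspace of $T_xM$. So $Q_f(x)\geq-\frac12\tr h^-$. Since
$\frac12(\tr|h|-\tr h)=\tr h^-$, we obtain
\[
A(x)+\tfrac12\tr|h|\geq2\pi\sum_i\mu_i\mu_i^E+\tfrac12\tr h^->0 .
\]
The claim follows by continuity.

Now choose finitely many functions $c_\alpha$, supported in such neighborhoods,
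with $\sum c_\alpha^2=c^2$ near the compact set $\operatorname{supp}c\setminus W$.
By (\ref{3.1}) and an integration by parts,
$\sum_\alpha q_T(c_\alpha s)=\|D_Ts\|^2+O(\|s\|^2)$. \ Q.E.D.

\medskip
We next describe the complex near $Z$. If $Z$ is empty, all the maps constructed
below are zero.

For small $\rho$, let $U=\{H<\rho^2\}$. The vector fields $V_i,JV_i$ span a
holomorphic foliation of $U$. Its leaves are the fibres of the holomorphic
submersion
\[
\pi:U\to M_G,\qquad \pi(\exp(JV)z)=[z]\qquad(z\in Z,\ V\in\kg\text{ small}).
\]
The lifted flows identify $E|_U$ holomorphically with $\pi^*E_G$ (cf.\ \cite{GS}).
At $Z$, the matrix $d\mu_j(JV_i)=\langle V_i,V_j\rangle$ is invertible. So we may
use $v=\mu$ in place of $V$ as fibre coordinate. Then $U/G$ is the open ball bundle
of radius $\rho$ in the Euclidean bundle $\mathcal N=Z\times_G\kg^*$ over $M_G$,
and $H=|v|^2$. We write $\pi$ also for the projection of $\mathcal N$.

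At $Z$, the volume of the orbit directions cancels the Jacobian of $\mu$ along the
$JV_i$. Hence the measure used in $\|\cdot\|$ is
\begin{equation}\label{3.3}
(1+O(|v|))\,dv\,dv_{M_G}.
\end{equation}

Pull a form on $U/G$ back to $U$ and take its $(0,*)$-part. This is a chain map
from the de Rham complex to the Dolbeault complex, and it kills the ideal
$\mathcal I$ generated by $\pi^*\Omega^{1,0}(M_G)$. It induces an isomorphism
\begin{equation}\label{3.4}
\Omega^*(U/G)/\mathcal I\;\cong\;\Omega^{0,*}(U)^G .
\end{equation}
Indeed, at $Z$ the forms $\db\mu_i$ span the orthogonal complement of
$\pi^*\Lambda^{0,1}T^*M_G$. The same isomorphism holds with coefficients in
$E\otimes\cV$, which is pulled back from $M_G$.

Give $\mathcal N$ the metric connection induced by $Z\to M_G$. By (\ref{3.4}), an
invariant form $s$ on $U$ is a polynomial in the covariant differentials
$\nabla v^i$, with coefficients pulled back from $M_G$. Let $s_0$ be its constant
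term. This trivializes the bundle along the fibres of $\mathcal N$, and the
trivialization is isometric up to $O(|v|)$. In particular,
\begin{equation}\label{3.5}
\langle s,\pi^*u\rangle=\langle s_0,u\rangle+O(|v|)\,|s|\,|u| .
\end{equation}

Choose $\psi,\varphi\in C_c^\infty([0,\rho^2))$ with $\psi=1$ near $0$ and
$\varphi=1$ near $\operatorname{supp}\psi$. We use the following form of the
Mathai--Quillen construction (\cite{MQ}, \cite[\S1.6]{BGV}). There are smooth
$d$-forms $\Theta_k$ on $\mathcal N$, with values in its orientation line and with
$\Theta_0=\nabla v^1\cdots\nabla v^d$, such that
$\sum_k\phi^{(d-k)}(|v|^2)\,\Theta_k$ is closed for every smooth function $\phi$.
Take $\phi(x)=\psi(x)e^{-Tx}$, and divide by the fibre integral. We obtain a closed
form of fibre integral $1$,
\begin{equation}\label{3.6}
\Theta^T=(T/\pi)^{d/2}e^{-T|v|^2}\big(\psi(|v|^2)\,\nabla v^1\cdots\nabla v^d+O(1/T)\big),
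\end{equation}
supported where $|v|^2\in\operatorname{supp}\psi$.

Let $\mathcal C_G$ be the Hilbert complex of $M_G$. Define
$I_T:\mathcal C_G\to\mathcal C_T$ and $R_T:\mathcal C_T\to\mathcal C_G$ by
\begin{equation}\label{3.7}
I_Tu=(T/\pi)^{d/4}\varphi(H)e^{-Tf}\pi^*u,\qquad
R_Ts=(T/\pi)^{-d/4}\pi_*\big(e^{Tf}s\wedge\Theta^T\big).
\end{equation}
Here $\pi_*$ is integration along the fibres. It takes $\mathcal I$ into the ideal
generated by $\Omega^{1,0}(M_G)$, so $R_T$ is well defined.

\begin{lemma}\label{t3.3}
$R_T$ is a chain map, and $R_TI_T=1$. With $S_T=\db_TI_T-I_T\db$, we have
\begin{equation}\label{3.8}
\|I_T^*I_T-1\|+\|R_T-I_T^*\|\leq CT^{-1/2},\qquad \|S_T\|\leq Ce^{-bT}.
\end{equation}
On reduced cohomology, $R_Te^{-Tf}$ induces $(T/\pi)^{-d/4}r^\tau$.
\end{lemma}

{\it Proof.} The first sentence holds because $\Theta^T$ is closed and has fibre
integral $1$. The bound on $I_T^*I_T$ follows from (\ref{3.3}) and (\ref{3.5}).
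Together with (\ref{3.6}), these formulas also give
\[
|\langle R_Ts,u\rangle-\langle s,I_Tu\rangle|
\leq CT^{d/4}\int\big(|v|+T^{-1}\big)e^{-T|v|^2/2}|s|\,|u|\,dv\,dv_{M_G}.
\]
By Cauchy--Schwarz, the right side is at most $CT^{-1/2}\|s\|\,\|u\|$. The operator
$S_T$ is given by (\ref{3.7}) with $\db(\varphi(H))\wedge$ in place of
$\varphi(H)$. This form is supported away from $Z$, which gives the last bound.

The radial homotopy operator of $\mathcal N$ preserves $\mathcal I$. So a smooth
closed form $s$ differs on $U$ from the pullback of its restriction to the zero
section by an exact form. Hence $\pi_*(s\wedge\Theta^T)$ is cohomologous to that
restriction. \ Q.E.D.

\medskip
Thus $\Pi_T=1-I_TR_T$ is a uniformly bounded projection onto the subcomplex
$\cK_T=\Ker R_T$.

\begin{lemma}\label{t3.4}
For every $s$ in the domain of $D_T$,
\begin{equation}\label{3.9}
\|\Pi_Ts\|\leq CT^{-1/2}\|D_Ts\|+CT^{-1/6}\|s\| .
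\end{equation}
\end{lemma}

{\it Proof.} We may assume that $s$ is smooth. Since $\Pi_TI_T=0$, it suffices to
bound the distance from $s$ to the image of $I_T$.

Using cut-off functions of $H$, write $s=s_1+s_2+s_3$. Here $s_1$ is supported in
$\{|v|\leq T^{-1/3}\}$, $s_2$ is supported in $\{T^{-1/3}/2\leq|v|<\rho\}$, and
$s_3$ vanishes on $\{|v|<\rho/2\}$. We can arrange that
$\|D_Ts_j\|\leq\|D_Ts\|+CT^{1/3}\|s\|$. So it is enough to treat each $s_j$
separately.

For $s_3$, use Lemma \ref{t3.2}. On $U$ we have $|df|\geq b|v|$, so (\ref{3.1})
gives
\begin{equation}\label{3.10}
\|\nabla s_j\|+T\,\big\||v|s_j\big\|\leq C\big(\|D_Ts_j\|+T^{1/2}\|s_j\|\big)\qquad(j=1,2).
\end{equation}
This settles $s_2$, because $\|s_2\|\leq2T^{1/3}\||v|s_2\|$.

For $s_1$, fix a point of $Z$. There $\omega(V_i,V_j)=0$, so the matrix
$\langle\db\mu_i,\db\mu_j\rangle=\frac12\langle V_i,V_j\rangle$ is real. Choose the
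orthonormal basis of $\kg$ so that it is diagonal, with entries $g_i\geq b$. At
this point (\ref{3.2}) gives $A=\sum_i(a_i^*a_i-a_ia_i^*)$. Along the corresponding
fibre of $\mathcal N$,
\[
\tfrac12|df|^2=\sum_ig_iv_i^2+O(|v|^3),\qquad
\tfrac12|\nabla s_1|^2\geq\sum_ig_i|\nabla_{\partial/\partial v_i}s_1|^2-C|v|\,|\nabla s_1|^2 .
\]
Insert this in (\ref{3.1}), and replace the remaining coefficients by their values
at $v=0$. What is left on the fibre is the quadratic form of
\[
\Delta_T=\sum_ig_i\Big(-\frac{\partial^2}{\partial v_i^2}+T^2v_i^2\Big)
+T\sum_i(a_i^*a_i-a_ia_i^*).
\]
The total error is at most
\[
C\int\Big(|v||\nabla s_1|^2+|\nabla s_1||s_1|+\big(1+T|v|+T^2|v|^3\big)|s_1|^2\Big).
\]
By (\ref{3.10}) and $|v|\leq T^{-1/3}$, this is at most
$CT^{-1/3}(\|D_Ts_1\|^2+T\|s_1\|^2)$.

The operator $\Delta_T$ is a harmonic oscillator. Its kernel consists of the forms
$e^{-T|v|^2/2}\pi^*u$, and the rest of its spectrum lies above $2bT$. Let $s_1'$ be
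the fibrewise projection of $s_1$ onto this kernel. Then
\[
bT\|s_1-s_1'\|^2\leq C\|D_Ts_1\|^2+CT^{2/3}\|s_1\|^2 ,
\]
where the norm on the left is taken on $\mathcal N$. Since $\varphi(H)s_1'$ lies in
the image of $I_T$ and $\varphi(H)s_1=s_1$, the lemma follows. \ Q.E.D.

\medskip
We can now prove the main result of this section.

\begin{prop}\label{t3.5}
For large $T$, the complex $\cK_T$ is acyclic, and its spectral density functions
vanish on $(0,bT)$. There is an isomorphism of Hilbert complexes
\[
\Phi_T:\mathcal C_G\oplus\cK_T\to\mathcal C_T,\qquad
\|\Phi_T^*\Phi_T-1\|\leq CT^{-1/2},
\]
such that the first component of $\Phi_T^{-1}$ is $R_T$.
\end{prop}

{\it Proof.} Let $s\in\cK_T$ be closed, and let $a>0$. Let $s'$ be the component of
$s$ in the spectral subspace of $\square_T$ for $[0,aT]$. Then $s=s'+\db_Ty$, with
$\|y\|\leq(aT)^{-1/2}\|s\|$. We have $\db_T\Pi_T=\Pi_T\db_T-S_TR_T$ and
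$\Pi_Ts=s$. Therefore
\[
s-\db_T\Pi_Ty=\Pi_Ts'+S_TR_Ty .
\]
The left side is closed and lies in $\cK_T$. By (\ref{3.8}) and (\ref{3.9}), the
right side has norm at most
\[
C\big(a^{1/2}+T^{-1/6}+a^{-1/2}e^{-bT}\big)\|s\|.
\]
Fix $a$ small and take $T$ large, so that this is at most $\frac12\|s\|$. Iterating
and summing the geometric series, we find that $s$ has a primitive in $\cK_T$ of
norm at most $CT^{-1/2}\|s\|$. This proves the first assertion.

Define $k_T$ on $\cK_T$ to be the primitive of least norm on closed elements, and
zero on their orthogonal complement. Then $\|k_T\|\leq CT^{-1/2}$ and
$\db_Tk_T+k_T\db_T=1$. By Lemma \ref{t3.3}, $R_TS_T=0$. Also
$\db_TS_T=-S_T\db$. Hence
\[
I_T'=I_T-k_TS_T
\]
is a chain map, with $R_TI_T'=1$ and $\|I_T'-I_T\|\leq Ce^{-bT}$.

Put $\Phi_T(u,s)=I'_Tu+s$. Its inverse is $s\mapsto(R_Ts,\,s-I_T'R_Ts)$. For
$s\in\cK_T$ we have $\langle I_Tu,s\rangle=\langle u,(I_T^*-R_T)s\rangle$. So the
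bound on $\Phi_T^*\Phi_T$ follows from (\ref{3.8}). \ Q.E.D.

\section{The quantization formula for the torsion}\label{s4}

Let $F_T^q$ and $F_G^q$ be the spectral density functions of $\mathcal C_T$ and
$\mathcal C_G$. Put $\kappa_T=1+CT^{-1/2}$, with $C$ large enough. By Proposition
\ref{t3.5} and Lemma \ref{t2.1}, after decreasing $b$,
\begin{equation}\label{4.1}
F^q_G(\lambda/\kappa_T)\leq F^q_T(\lambda)\leq F^q_G(\kappa_T\lambda)
\qquad(0<\lambda<bT).
\end{equation}
Moreover, $R_T$ induces an isomorphism on reduced cohomology which is isometric up
to $O(T^{-1/2})$. Since $\mathcal C_0$ and $\mathcal C_T$ are isomorphic, part (i)
of Theorem \ref{t1.1} follows from this and Lemmas \ref{t2.1} and \ref{t3.3}.

We now check that (\ref{2.2}) holds uniformly in $T\geq0$. For $\lambda<bT$, use
(\ref{4.1}) and the Weyl bound on $M_G$. For $\lambda\geq bT$, Lemma \ref{t3.1}
gives
\[
n_T(\lambda)\leq n_0(\lambda+CT)\leq C'(1+\lambda)^n .
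\]
Therefore, by (\ref{2.4}), (\ref{2.6}) and (\ref{4.1}), for fixed $\varepsilon>0$,
\begin{equation}\label{4.2}
\int_\varepsilon^\infty|\theta_T-\theta_{M_G}|\frac{dt}t
\leq C_\varepsilon\log\kappa_T+C\int_{bT}^\infty(1+\lambda)^ne^{-\varepsilon\lambda}\frac{d\lambda}\lambda
\longrightarrow0\qquad(T\to\infty).
\end{equation}
By (\ref{2.3}) and dominated convergence, we also have
$\theta_T(t)\to\theta_{M_G}(t)$ for each $t>0$.

The last assertion of Lemma \ref{t3.3} now shows that $A_T^q$ lies between the two
operators $(1\pm CT^{-1/2})(T/\pi)^{-d/2}r_q^*r_q$. The determinant is monotone on
positive operators. Writing $e(\tau)=\sum_q(-1)^qh^q$, we get
\begin{equation}\label{4.3}
\ell(T)=\sum_q(-1)^q\log\det r_q^*r_q-\frac d2\,e(\tau)\log\frac T\pi+O(T^{-1/2}).
\end{equation}
Combining (\ref{2.8}), (\ref{4.2}) and (\ref{4.3}) gives an exact formula for a
single coefficient module.

\begin{prop}\label{t4.1}
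For every $\tau$ and every $\varepsilon>0$,
\begin{multline}\label{4.4}
\int_\varepsilon^\infty\big(\theta^\tau_M-\theta^\tau_{M_G}\big)\frac{dt}t
+\sum_q(-1)^q\log\det r_q^*r_q\\
=\lim_{T\to\infty}\Big(\frac d2\,e(\tau)\log\frac T\pi
-\int_0^T\Tr_s[He^{-\varepsilon\square_u}]\,du\Big).
\end{multline}
\end{prop}

{\it Proof of Theorem \ref{t1.1}(ii).} Since (\ref{2.2}) is uniform, Lemma
\ref{t2.2} gives
\begin{equation}\label{4.5}
|\theta_T^{\rel}(t)|+\big|\Tr_s[He^{-t\square_T}]^{\rel}\big|
+\big|\Tr_s[e^{-t\square_T}]^{\rel}\big|\leq Ce^{-b/t}
\end{equation}
for $0<t\leq1$ and all $T\geq0$. By the McKean--Singer formula, the third term
equals $|e^{\rel}|$. Hence $e^{\rel}=0$. Letting $T\to\infty$, we see that
$\theta_{M_G}^{\rel}$ obeys the same bound as $\theta_T^{\rel}$.

Fix $T$, take the relative version of (\ref{2.8}), and let $\varepsilon\to0$. By
(\ref{4.5}),
\begin{equation}\label{4.6}
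\int_0^\infty\big(\theta^{\rel}_T-\theta^{\rel}_M\big)\frac{dt}t=\ell^{\rel}(T).
\end{equation}
On the other hand,
\begin{equation}\label{4.7}
\lim_{T\to\infty}\int_0^\infty\big|\theta^{\rel}_T-\theta^{\rel}_{M_G}\big|\frac{dt}t=0 .
\end{equation}
Indeed, the integral over $(0,\varepsilon)$ is small with $\varepsilon$, uniformly
in $T$, and the rest tends to zero by (\ref{4.2}).

Both (\ref{4.6}) and (\ref{4.7}) converge absolutely. Subtracting them, and using
(\ref{4.3}) with $e^{\rel}=0$, we obtain (\ref{1.3}). \ Q.E.D.

\medskip
{\it Proof of Corollary \ref{t1.2}.} The function $\zeta$ is entire by (\ref{4.5}).
By Theorem \ref{t1.1}(i), $\theta^{\rel}(\infty)$ is the same on $M$ and on $M_G$.
So the left side of (\ref{1.3}) is $\cT_M-\cT_{M_G}$. The right side is
$\log|\sigma|^2_{L^2}-\log|r\sigma|^2_{L^2}$, for any nonzero $\sigma$ in the
determinant line of $M$. \ Q.E.D.

\section{Examples and applications}\label{s5}

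Let $K$ and $X$ be as in Theorem \ref{t1.4}. Let $M$ be the universal cover of $X$,
and let $\Gamma=\pi_1(X)$. A maximal torus of $K$ has a fixed point on $X$, and its
fundamental group maps onto $\pi_1(K)$. So the action of $K$ lifts to $M$, where it
commutes with $\Gamma$. The group $G=\Gamma\times K$ acts properly and cocompactly
on $M$.

\begin{lemma}\label{t5.1}
Every isotropy group of $G$ on $M$ lies in $K$.
\end{lemma}

{\it Proof.} Suppose that $\gamma k$ fixes $x\in M$. The image of $x$ lies in a
component of the fixed set $X^k$. This component is compact, symplectic, and
invariant under a maximal torus containing $k$. So it contains a fixed point of
that torus. Join the two points by a path in $X^k$, and lift the path starting at
$x$. Then $\gamma k$ fixes the whole lifted path. Its endpoint is fixed by the
torus, since the torus is connected. Hence $\gamma=1$. \ Q.E.D.

\medskip
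Thus any two coefficient modules of $\Gamma$ of equal dimension are locally
equivalent. In particular, we may compare $\ell^2(\Gamma)$ with the trivial module
$\mathbb C$.

\begin{cor}\label{t5.2}
Assume that $0$ is a regular value of $\mu$ and that (\ref{1.2}) holds. The
$K$-invariant $L^2$ Dolbeault complex of $(M,E)$ is of determinant class if and
only if that of the induced $\Gamma$-cover of $X_K=\mu^{-1}(0)/K$ is. In that case
the $L^2$ torsion, taken relative to the ordinary torsion as in \cite{CFM},
commutes with reduction in the sense of (\ref{1.3}).
\end{cor}

{\it Proof.} Determinant class means that $\int_0^1F^q(\lambda)\,d\lambda/\lambda$
is finite for all $q$. This is preserved by dilations, so both claims follow from
Theorem \ref{t1.1}. \ Q.E.D.

\medskip
We shall use the following result of Kirwan \cite[\S\S4--5]{K}. On a compact
connected Hamiltonian $K$-manifold with $\mu^{-1}(0)\neq\emptyset$, the Hessian of
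$|\mu|^2$ has a negative eigenvalue at every critical point outside $\mu^{-1}(0)$.
In this situation, (\ref{1.2}) therefore follows from
\begin{equation}\label{5.1}
\sum_i\mu_i\mu_i^E\geq0\quad\text{at the critical points of $|\mu|^2$.}
\end{equation}

\medskip
{\it Proof of Theorem \ref{t1.4}.} Let $\theta_k(t)=\Tr_s[Nke^{-t\square}]$ and
$e_k=\Tr_s[ke^{-t\square}]$ on $X$. Apply the proof of Lemma \ref{t2.2} to the
group $\Gamma$, with $k$ inserted in the trace (\ref{2.7}). By Lemma \ref{t5.1},
$\gamma k$ can move a point by at most $\varepsilon_0$ only if $\gamma=1$. Hence
$\theta_k^{\rel}(t)=O(e^{-b/t})$ uniformly in $k$, and $e_k^{\rel}=0$. So $\cT(k)$
is a continuous class function, and its Fourier coefficients are the $t_\nu$.

Let $\cO^-$ be a coadjoint orbit with the opposite K\"ahler structure. Let $L'$ be
either its prequantum bundle or the trivial line bundle. By the Borel--Weil--Bott
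theorem, the cohomology of $L'$ is a representation $W'$ concentrated in degree
$0$. For $\cO=\cO_\nu$ and $L'$ prequantum, $W'=W_\nu^*$. For $L'$ trivial,
$W'=\mathbb C$. On $X\times\cO^-$, with the bundle $E\boxtimes L'$, the invariant
relative trace is
\begin{equation}\label{5.2}
\int_K\Big(\theta_k^{\rel}(t)\,\chi_{W'}(k)+e_k^{\rel}\,\theta_k^{\cO^-}(t)\Big)dk
=\int_K\theta_k^{\rel}(t)\,\chi_{W'}(k)\,dk .
\end{equation}
The invariant cohomology is $(H^*(X,E\otimes F_j)\otimes W')^K$. So the invariant
relative Quillen metric of the product is that of the corresponding multiplicity
complexes of $X$. It does not depend on the scale of the K\"ahler form of $\cO^-$.

For (i), apply Corollary \ref{t1.2} to $X\times\cO_\nu^-$ with its prequantum
bundle. The reduced space is $\mu^{-1}(\cO_\nu)/K$. It is empty for all but
finitely many $\nu$.

For (ii), let $\nu\neq0$, and give $X\times\cO_\nu^-$ the K\"ahler form
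$\omega+m\,\omega_{\cO_\nu^-}$ with $m$ large. Its moment map is
$(x,\eta)\mapsto\mu(x)-m\eta$, which has no zeros. For the bundle $L'$ pulled back
from $\cO_\nu^-$, the sum in (\ref{1.2}) is $m|\eta|^2-\langle\mu(x),\eta\rangle$,
which is positive. By Theorem \ref{t1.1} and Corollary \ref{t1.2}, both $t_\nu$ and
the $W_\nu$-part of the cohomology vanish. Hence $\cT(k)=t_0$ for all $k$, and the
cohomology is $K$-invariant.

Finally, apply Corollary \ref{t1.2} to $X\times\cO^-$ with the trivial bundle,
which satisfies (\ref{5.1}). \ Q.E.D.

\medskip
For a singular value we use the shift desingularization of Meinrenken and Sjamaar
\cite{MS}. If the generic stabilizer on $X$ is finite, regular values are dense in
$\mu(X)$, so the next proposition is not vacuous.

\begin{prop}\label{t5.3}
Let $L$ be prequantum, and let $0\in\mu(X)$ be an arbitrary value. For every
sufficiently small regular value $\xi\in\mu(X)$, the invariant relative Quillen
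metric of $(X,L)$ is that of $\mu^{-1}(K\xi)/K$ with the bundle induced by $L$.
\end{prop}

{\it Proof.} By (\ref{5.2}), it suffices to verify (\ref{5.1}) on
$X\times(K\xi)^-$, for the bundle pulled back from $L$. Identify $\mathfrak k$ with
$\mathfrak k^*$. At a critical point $(x,\eta)$, the element $\beta=\mu(x)-\eta$
fixes $x$, and the sum in (\ref{5.1}) is $\langle\mu(x),\beta\rangle$. This is
positive if $|\mu(x)|>|\xi|$.

Suppose instead that $|\mu(x)|\leq|\xi|$. If $\xi$ is small, then $x$ lies in an
invariant tubular neighborhood of an orbit in $\mu^{-1}(0)$. The equivariant
retraction joins $x$ to that orbit inside the fixed set of $\beta$. On this fixed
set $\langle\mu,\beta\rangle$ is locally constant. Hence
$\langle\mu(x),\beta\rangle=0$. \ Q.E.D.

\medskip
Applied to $X\times\cO_\nu^-$, this proposition determines every coefficient in
(\ref{1.4}) from a reduced space, whenever $E=L$ is prequantum and the generic
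stabilizer is finite.

\end{document}
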